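# Robust exponential convergence for multiscale elliptic problems with boundary layers and narrow channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** For Dirichlet problems with a small period $\epsilon$, the known energy error estimates either contain a boundary term of order $\sqrt\epsilon$ or require a mesh that resolves $\epsilon$. We show that both can be avoided. We consider piecewise analytic or Gevrey coefficients that oscillate periodically or quasi-periodically on finitely many scales, in an arbitrary Lipschitz polyhedron. We construct an explicit finite element space whose energy error decays exponentially in a power of its dimension, with constants independent of the scales. No scale separation and no arithmetic condition on the faces is assumed. Accuracy $\delta$ is reached in a number of operations polynomial in $\log(1/\delta)$, assembly included. Isolated high-conductivity channels affect the cost only through the logarithms of their width and contrast. The convergence result extends to analytic domains that are planar or uniformly convex. A semidiscrete version holds for measurable periodic coefficients in rational polyhedra.

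## 1. Introduction

This paper concerns the Dirichlet problem
$$
-\nabla\cdot(\mathbf a\nabla u)=f\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega, \tag{1.1}
$$
in a bounded Lipschitz polyhedron $\Omega\subset\mathbb R^n$, $n\ge2$. The coefficient is symmetric, uniformly elliptic and, in the simplest case, of the form
$$
\mathbf a(x)=A(Wx). \tag{1.2}
$$
Here $A$ is $2\pi$-periodic in each of its $m$ variables and $W$ is a real $m\times n$ matrix. The choice $W=2\pi I/\epsilon$ gives a medium of period $\epsilon$. Other choices give quasi-periodic media and media with several scales.

Such equations model conduction in composites and flow in porous media. A multiscale method should compute $u$, oscillations included, to any prescribed accuracy at a cost that does not grow as $\epsilon\to0$. Methods for general rough coefficients [5, 14, 19] are very accurate, but their basis functions come from local problems that resolve $\epsilon$. For periodic coefficients the goal has been reached in the absence of boundary layers. Matache, Babuška and Schwab [20] obtained exponential convergence, uniformly in $\epsilon$, from a representation formula on the whole space; see also [21]. Exponentially accurate expansions on the torus and in the interior are given in [17, 4], and sparse spectral methods on the torus in [13].

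The obstacle is the boundary. The first-order two-scale expansion has a boundary layer of energy norm $O(\sqrt\epsilon)$, which depends on the arithmetic of the normal. Rational and Diophantine polygons are studied in [2, 10], and uniformly convex domains in [11, 3]. For general normals the layer can decay arbitrarily slowly [28]. Accordingly, the exponential rates for quantized tensor methods in [18] are derived for the homogenization limit, and pass to $u$ through an $O(\sqrt\epsilon)$ corrector estimate. The high-order analysis in [29] assumes that there is no boundary layer. With several scales, algebraic rates of homogenization also require some scale separation in general [27].

The oversampling multiscale finite element method (MsFEM) [16, 9] meets difficulties both at the boundary and near long narrow channels. Deng and Wu [8] proposed to use a fine mesh of size $h<\epsilon$ in a strip $\Omega_1$ around these places, and the MsFEM with mesh size $H$ elsewhere. For periodic coefficients they proved an error bound of order
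$$
\sqrt\epsilon+\frac\epsilon H+H+\frac h\epsilon|\Omega_1|^{1/2}+\frac{H^2}{\sqrt\epsilon}.
$$
The strip carries at least of the order of $\epsilon^{1-n}$ unknowns, and the analysis for channels was left open.

We show that, for smooth $A$, no fine mesh is needed anywhere. Our method, the plane wave finite element method (PW-FEM), multiplies piecewise polynomials on a geometrically graded mesh by explicit plane waves. For analytic $A$ it satisfies
$$
\|u-u_p\|_E\le Ce^{-cp}\quad\text{with at most } Cp^{n(m+2)}\text{ unknowns},
$$
**where $C$ and $c$ do not depend on $W$.** The total work is polynomial in $p$. We know of no earlier method with a proved polylogarithmic cost, uniform in $\epsilon$, for this Dirichlet problem in dimension $n\ge2$. The result also covers material interfaces, and hence the channel problem of [8] with its periodic background.

The proof uses no asymptotic expansion. It rests on a one-directional regularity theorem. If the geometry is locally invariant along a unit vector $e$, then the local spectrum of $u$ along $e$ is exponentially concentrated near the numbers $k\cdot We$ with $k\in\mathbb Z^m$ of moderate size. The argument never divides by these numbers, so small divisors do not occur.

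Several ingredients are classical. We use the partition of unity method [22], geometric boundary layer meshes as in [6], the nested energy estimates of Morrey and Nirenberg [24], and conjugation by exponential weights as in [7]. On the torus, the spectrum of $u$ is predicted from that of $\mathbf a$ in [13].

Section 2 defines the method. Section 3 proves the regularity results and Section 4 the local approximation properties. The main theorem is in Section 5. Section 6 treats discontinuous periodic coefficients and curved boundaries, and Section 7 concludes.

We extend $u$ by zero outside $\Omega$ and write $\|v\|_E^2=\int_\Omega\mathbf a\nabla v\cdot\nabla\bar v$. The open $r$-neighborhood of a set $G$ is $G_r$, and the mean of $v$ over $G$ is $\langle v\rangle_G$. The spectrum of a function is the support of its Fourier transform. The letters $C,c$ denote positive constants, and $X\lesssim Y$ means $X\le CY$.

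## 2. PW-FEM Formulation

After scaling, $\Omega\subset B(0,1/2)$. Let
$$
H_j=\{\ell_j=0\},\qquad \ell_j(x)=\nu_j\cdot x-c_j,\quad |\nu_j|=1,\qquad j=1,\dots,J,
$$
be hyperplanes that meet $\bar\Omega$ and whose union contains $\partial\Omega$ and all material interfaces. On each component $D$ of $\Omega\setminus\bigcup_jH_j$ we assume
$$
\mathbf a(x)=\kappa_DA_D(Wx),\qquad f(x)=F_D(Wx),\qquad 1\le\kappa_D\le\Theta. \tag{2.1}
$$
The functions $A_D,F_D$ are real and $2\pi\mathbb Z^m$-periodic, and $A_D$ is symmetric. For some $\lambda,\Lambda,b>0$ and $0<\beta\le1$,
$$
A_D\ge\lambda I,\qquad \sum_{k\in\mathbb Z^m}e^{b|k|^\beta}\big(|\hat A_D(k)|+|\hat F_D(k)|\big)\le\Lambda. \tag{2.2}
$$
We set $\kappa=\kappa_D$ in $D$ and $\kappa=1$ outside $\Omega$. High-conductivity channels are described by the following optional condition.

**(C)** $\kappa=\Theta$ on an open set $\Omega_c$ and $\kappa=1$ elsewhere. For some $d_c\in(0,1]$ we have $\operatorname{dist}(\Omega_c,\partial\Omega)\ge d_c$. In each ball of radius $d_c$ centered on $\partial\Omega_c$, the set $\Omega_c$ is the region below a rotated graph with a fixed Lipschitz constant.

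Constants may depend on $\Omega,m,J$, the normals $\nu_j$, and $\lambda,\Lambda,b,\beta$. They never depend on $W$, on the positions of the interfaces, or on discretization parameters. Under (C) they depend on its Lipschitz constant but not on $\Theta$ or $d_c$. Without (C) they may depend on $\Theta$, and we put $d_c=1$. In both cases $\|u\|_{H^1}\lesssim1$.

A *frame* is an orthonormal basis $(e_1,\dots,e_n)$ obtained by the Gram–Schmidt process from $n$ linearly independent normals $\nu_{j_1},\dots,\nu_{j_n}$. There are finitely many frames. Hence there is $C_0\ge1$ such that, for all of them,
$$
|e_i\cdot x|\le C_0\max_{l\le i}|\nu_{j_l}\cdot x|\qquad\forall x\in\mathbb R^n. \tag{2.3}
$$
Define the grading factor $\sigma\in(0,1)$ by $\sigma^{-2}=1+1/(20nC_0)$.

For an integer $L\ge0$, let $h_t$ be the piecewise linear hat functions on $\mathbb R$ with nodes
$$
t\in\mathcal N_L=\{0\}\cup\{\pm\sigma^i:\ i\in\mathbb Z,\ i\le L\}.
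$$
The partition of unity of level $L$ and its patches are
$$
\varphi_z(x)=\prod_{j=1}^Jh_{z_j}(\ell_j(x)),\qquad \omega_z=\{\varphi_z>0\},\qquad z\in\mathcal N_L^J.
$$
The patches are convex, and $|\nabla\varphi_z|\lesssim\sigma^{-L}$. The planes $\ell_j=t$, $t\in\mathcal N_L$, cut $\Omega$ into $O((L+1)^n)$ convex cells, and each cell meets at most $2^J$ patches. Thus $O((L+1)^n)$ patches meet $\Omega$. Let $Z_L=\{z:\emptyset\ne\omega_z\subset\Omega\}$.

For an integer $p\ge1$ define
$$
\Xi_p=\Big\{\sum_{i=1}^n(k_i\cdot We_i)\,e_i:\ (e_i)\text{ a frame},\ k_i\in\mathbb Z^m,\ |k_i|\le p\Big\},
$$
$$
V_p=\operatorname{span}\big\{\varphi_z(x)\,x^\alpha e^{\mathrm i\xi\cdot x}:\ z\in Z_p,\ |\alpha|\le p,\ \xi\in\Xi_p\big\}\subset H_0^1(\Omega). \tag{2.4}
$$
There are $O(p^{n(m+2)})$ generators. The PW-FEM solution $u_p\in V_p$ is determined by
$$
\int_\Omega\mathbf a\nabla u_p\cdot\nabla\bar v=\int_\Omega f\bar v\qquad\forall v\in V_p. \tag{2.5}
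$$

**Remark 2.1.** (a) The case $\beta=1$ is that of analytic data. Analytic dependence on a slow variable $x\in\bar D$ is covered for every $\beta<1$. One periodizes in $x$ with a Gevrey cut-off and appends the identity matrix to $W$.

(b) The usual two-scale ansatz contains only the frequencies $W^Tk$, which correspond to $k_1=\dots=k_n$. The additional frequencies in $\Xi_p$ carry the layers at faces and edges.

## 3. The regularity results

We start with a form of Meyers' estimate [23].

**Lemma 3.1.** *There is a constant $q>2$ such that $\|\nabla u\|_{L^q(\Omega)}\lesssim d_c^{-n/2}$.*

*Proof.* Without (C) we absorb $\kappa$ into the ellipticity constants and take $\Omega_c=\emptyset$. Put $g=\kappa^{1/2}|\nabla u|$ and $q_*=2n/(n+2)$. Let $B$ be a ball of radius $r\le cd_c$. There is a number $u_B$, equal to zero if $2B\not\subset\Omega$, such that
$$
\langle\kappa|u-u_B|^2\rangle_{2B}^{1/2}\lesssim r\langle g^{q_*}\rangle_{CB}^{1/q_*}.
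$$
If $\kappa$ is constant on $2B\subset\Omega$, this is the Sobolev–Poincaré inequality. If $2B\not\subset\Omega$, then $\kappa=1$ on $2B$ and $u$ vanishes on a fixed fraction of $4B$, so the same inequality applies. In the remaining case, take a graph cylinder $U$ for $\partial\Omega_c$ with $2B\subset U\subset CB$, and let $u_B=\langle u\rangle_{U\cap\Omega_c}$. Apply the inequality on $U\cap\Omega_c$ and on $U$, using $|U\cap\Omega_c|\gtrsim|U|$.

Caccioppoli's inequality now gives $\langle g^2\rangle_B^{1/2}\lesssim\langle g^{q_*}\rangle_{CB}^{1/q_*}+1$. By Gehring's lemma [12, Chapter V], such a reverse Hölder inequality implies
$$
\langle g^q\rangle_B^{1/q}\lesssim\langle g^2\rangle_{2B}^{1/2}+1
$$
on balls of radius $c'd_c$, with $q>2$ depending only on its constants. The right side is $O(d_c^{-n/2})$. Summation over a cover of $\Omega$ proves the lemma. ∎

Set $\gamma=1/2-1/q$ and $R=\Theta^{1/2}d_c^{-n/2}$. Hardy's inequality $\|u/\operatorname{dist}(\cdot,\partial\Omega)\|_{L^q}\lesssim\|\nabla u\|_{L^q}$ holds in $W_0^{1,q}$ of a Lipschitz domain [26]. Hölder's inequality therefore yields
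$$
\|\nabla u\|_{L^2(G)}+\|u/\operatorname{dist}(\cdot,\partial\Omega)\|_{L^2(G)}\lesssim R|G|^\gamma\qquad\text{for measurable }G\subset\Omega. \tag{3.1}
$$

Call a unit vector $e$ *free* on a set $G$ if $e\cdot\nu_j=0$ for every $H_j$ that meets $G$. The signs of all $\ell_j$ are then constant on each segment in $G$ parallel to $e$. These signs determine whether a point lies in a given $D$, in $\Omega$, or on $\partial\Omega$.

We use the standard cut-off functions of [15, §1.3]. A *window of order $M$* is a function $\psi$ supported in $[-2,2]$ with $|\psi^{(i)}|\le(16M)^i$ for $0\le i\le2M$. Let $\psi_M$ be the convolution of $1_{[-7/4,7/4]}$ with $2M+1$ normalized indicators of centered intervals of length $1/(4M+2)$. Both $\psi_M$ and $\psi_M'/(16M)$ are windows of order $M$. The function
$$
\chi=\psi_M*1_{[-1/2,1/2]}
$$
equals $1$ on $[-1,1]$, vanishes outside $[-5/2,5/2]$, and satisfies $|\chi|,|\chi'|\le1$.

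**Theorem 3.2.** *There is a constant $C_*$ with the following property. Let $\mathcal C$ be an infinite open cylinder parallel to a unit vector $e$, with bounded cross-section. Let $t(x)=e\cdot x-g(x)$, where $g$ is constant along $e$ and $|\nabla g|\lesssim1$. Let $0<r\le1$ and $G=\{x\in\mathcal C:|t|<r/2\}$, and assume that $e$ is free on $G_{4r}$. For an integer $M\ge1$ put $K=C_*M$, and let $P$ restrict the Fourier transform along $e$ to*
$$
\mathcal T=\{\tau\in\mathbb R:\ |\tau-k\cdot We|\le K/r\ \text{ for some }k\in\mathbb Z^m,\ |k|\le K\}.
$$
*Then*
$$
\|(I-P)(\chi(t/r)u)\|_{H^1(\mathcal C)}\lesssim\Theta^{1/2}r^{-2}e^{-cM^\beta}. \tag{3.2}
$$

*Proof. Part 1. A weight that almost commutes with the coefficient.* Define
$$
|\tau|_*=\min_{k\in\mathbb Z^m}\big(|k|+r|\tau-k\cdot We|\big).
$$
This function is even and subadditive, with $|\tau|_*\le r|\tau|$ and $|k\cdot We|_*\le|k|$. Let $E$ be the Fourier multiplier on $L^2(\mathbb R_s)$ with symbol
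$$
\exp\big(\mu\min(|\tau|_*,K)^\beta\big),\qquad \mu=\frac{b\lambda}{2\Lambda}\le b.
$$
A shift of $\tau$ by $k\cdot We$ changes the exponent by at most $\mu|k|^\beta$. Hence
$$
\|Ee^{\mathrm isk\cdot We}E^{-1}-e^{\mathrm isk\cdot We}\|\le e^{\mu|k|^\beta}-1\le\frac\mu b\,e^{b|k|^\beta}.
$$
For $x\in D$ let $\mathcal A(x)=E\,A_D(Wx+sWe)\,E^{-1}$. By (2.2), it differs from multiplication by $A_D(Wx+sWe)$ by at most $\lambda/2$ in operator norm. Thus
$$
\operatorname{Re}(\mathcal A(x)Y,Y)\ge\tfrac\lambda2\|Y\|^2,\qquad\|\mathcal A(x)\|\le2\Lambda,\qquad\|EF_D(Wx+sWe)E^{-1}\|\le\Lambda. \tag{3.3}
$$
Splitting the frequencies at $|\tau|=K/(2r)$ also gives, for $j\ge1$,
$$
\|Ev\|_{L^2}\le e^{\mu(K/2)^\beta}\|v\|_{L^2}+(2r/K)^j\|E\partial_s^jv\|_{L^2}. \tag{3.4}
$$

*Part 2. Nested energy estimates.* Let $\psi$ be a window of order $M$. For $0\le i\le M$ put
$$
w_i(s)=(16M)^{-i}\psi^{(i)}(s/r),\qquad U_i(x,s)=w_i(s)\,u(x+se).
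$$
Let $\rho=e^{\mu(K/2)^\beta}+2^{-M}e^{\mu K^\beta}$. If $C_*\ge64$, then (3.4) with $j=M$ shows that $\|Ew_i\|_{L^2}\lesssim\rho$.

For $x\in G_{2r}$ and $|s|\le2r$, every $\ell_j$ has the same sign at $x$ and at $x+se$. Therefore $U_i$ vanishes for $x\in G_{2r}\setminus\Omega$. Translating (1.1) by $se$, multiplying by $w_i(s)$ and applying $E$, we find
$$
-\nabla_x\cdot(\kappa\mathcal A\nabla_xEU_i)=E\big(F_D(Wx+sWe)w_i\big)
$$
weakly in $\Omega\cap G_{2r}$. Here $D$ is the component containing $x$, and the functions take values in $L^2(\mathbb R_s)$.

Write $G^l=G_{lr/M}$, $G^0=G$, and $X(i,l)=\|\kappa^{1/2}EU_i\|_{L^2(G^l\times\mathbb R)}$. Test the equation with $\zeta^2EU_i$, where $\zeta(x)$ equals $1$ on $G^l$, is supported in $G^{l+1}$, and has gradient at most $2M/r$. By (3.3), for $0\le l\le M$,
$$
\|\kappa^{1/2}\nabla_xEU_i\|_{L^2(G^l\times\mathbb R)}\le C_1\frac Mr\big(X(i,l+1)+\rho\big), \tag{3.5}
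$$
with $C_1$ independent of $C_*$ and $\Theta$.

Now use the identity
$$
\partial_sU_i=e\cdot\nabla_xU_i+\frac{16M}rU_{i+1}.
$$
Together with (3.4) for $j=1$, (3.5) and $\|U_i\|_{L^2}\lesssim1$, it gives
$$
X(i,l)\le C\Theta^{1/2}\rho+\frac2{C_*}\big(C_1X(i,l+1)+16X(i+1,l)\big)
$$
for $l\ge1$ and $i+l\le M$. Fix $C_*=4(C_1+16)$, so that the last term is at most half of $\max\{X(i,l+1),X(i+1,l)\}$. Apply the inequality $M$ times, starting at $(0,1)$, and finish with the trivial bound $X\lesssim\Theta^{1/2}e^{\mu K^\beta}$. The result is $X(0,1)\lesssim\Theta^{1/2}\rho$.

Outside $\mathcal T$ the symbol of $E$ equals $e^{\mu K^\beta}$, and $M\rho e^{-\mu K^\beta}\lesssim e^{-cM^\beta}$. Let $P_s$ be the frequency restriction to $\mathcal T$ in the variable $s$. Using (3.5) with $i=l=0$, we obtain
$$
\frac Mr\|(I-P_s)U_0\|_{L^2(G\times\mathbb R)}+\|(I-P_s)\nabla_xU_0\|_{L^2(G\times\mathbb R)}\lesssim\Theta^{1/2}r^{-1}e^{-cM^\beta}. \tag{3.6}
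$$

*Part 3. Averaging the window.* The function $(\psi*1_{[-1/2,1/2]})(t/r)$ is the mean of $\psi((t-t')/r)$ over $|t'|<r/2$. Since $P$ commutes with translations, every $v\in L^2(\mathcal C)$ satisfies
$$
\big\|(I-P)\big((\psi*1_{[-1/2,1/2]})(t/r)\,v\big)\big\|_{L^2(\mathcal C)}\le r^{-1/2}\big\|(I-P_s)\big(\psi(s/r)v(x+se)\big)\big\|_{L^2(G\times\mathbb R)}.
$$
We have $\nabla(\chi(t/r)u)=\chi(t/r)\nabla u+r^{-1}\chi'(t/r)u\nabla t$, and $\nabla t$ is constant along $e$. So (3.2) follows from (3.6) for the windows $\psi_M$ and $\psi_M'/(16M)$. ∎

## 4. Approximation properties of the space $V_p$

Throughout this section $0\le L\le p$ and $\eta=\sigma^L$.

### 4.1. Geometry of the patches

**Lemma 4.1.** *Let $\omega_z$ be a patch of level $L$ and $x_z\in\omega_z\cap\bar\Omega$. There are a frame $(e_i)$ and numbers $2C_0\eta\le r_1\le\dots\le r_n\lesssim1$ with the following properties. Put $t_i=e_i\cdot(x-x_z)$ and $Q=\{|t_i|<r_i\ \forall i\}$. Call $i$ long if $r_i>2C_0\eta$, and short otherwise.*

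*(i) $\omega_z\subset Q$.*

*(ii) If $i$ is long, then $r_i\le1$ and $e_i$ is free on $(3Q)_{4r_i}$.*

*(iii) If $x_z\in\partial\Omega$, then the index $1$ is short and $\operatorname{dist}(x,\partial\Omega)\lesssim\eta$ in $Q$.*

*Proof.* Let $d_j=|\ell_j(x_z)|\le1$. Choose $j_1,\dots,j_n$ successively, so that $j_i$ minimizes $d_j$ among the indices with $\nu_j\notin\operatorname{span}(\nu_{j_1},\dots,\nu_{j_{i-1}})$. This is possible because the normals of a bounded polyhedron span $\mathbb R^n$. Take the associated frame and set
$$
r_i=\max\{d_{j_i}/(20n),\,2C_0\eta\}.
$$
The supports of the hat functions show that $|\ell_j(x)-\ell_j(x_z)|\le\max\{(\sigma^{-2}-1)d_j,2\eta\}$ in $\omega_z$. With (2.3) this gives (i).

If $\nu_j\cdot e_l\ne0$, then $j$ was admissible at step $l$, so $d_{j_l}\le d_j$. Let $i$ be long and $\nu_j\cdot e_i\ne0$. Then $2C_0\eta<r_i\le d_j/(20n)$. Consequently $r_l\le d_j/(20n)$ for every $l$ with $\nu_j\cdot e_l\ne0$. In $3Q$ we get
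$$
|\ell_j|\ge d_j-\tfrac3{20}d_j>4r_i,
$$
which proves (ii).

If $x_z\in\partial\Omega$, then $d_{j_1}=0$. By (ii), moving from $x_z$ along long directions within $Q$ does not leave $\partial\Omega$. Every point of $Q$ is within $C\eta$ of a point reached in this way. ∎

### 4.2. Local approximation

**Lemma 4.2.** *Let $d\le n$, $\eta\lesssim r_i\le1$, $Q=\prod_{i\le d}(-r_i,r_i)$ and $p\ge8dK$. Let $w\in H^1(\mathbb R^d)$ have spectrum in $\Xi+\prod_i[-K/r_i,K/r_i]$, with $\Xi$ finite. Then there is $v=\sum_{\xi\in\Xi}\pi_\xi(y)e^{\mathrm i\xi\cdot y}$, with polynomials $\pi_\xi$ of degree at most $p$, such that*
$$
\|w-v\|_{H^j(Q)}\lesssim(\#\Xi)(p/\eta)^Ce^{-p}\|w\|_{H^j(\mathbb R^d)},\qquad j=0,1.
$$
*The coefficients of $(1+|\xi|)\pi_\xi$ are bounded by $(Cp/\eta)^{p+C}\|w\|_{H^1}$.*

*Proof.* Split the spectrum into disjoint sets $Y_\xi\subset\xi+\prod_i[-K/r_i,K/r_i]$. Then
$$
w(y)=(2\pi)^{-d}\sum_\xi e^{\mathrm i\xi\cdot y}\int_{Y_\xi}\hat w(\tau)e^{\mathrm i(\tau-\xi)\cdot y}\,d\tau.
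$$
Define $v$ by replacing the last exponential with its Taylor polynomial of degree $p$. In $Q$ we have $|(\tau-\xi)\cdot y|\le p/8$. So the remainder is at most $(p/8)^p/p!\le e^{-p}$, and its gradient is at most $|\tau-\xi|e^{-p}$. By the Cauchy–Schwarz inequality,
$$
(1+|\xi|)^j\int_{Y_\xi}|\hat w|\lesssim(p/\eta)^{j+d/2}\|w\|_{H^j}.
$$
Both assertions follow. ∎

**Lemma 4.3.** *For every patch $\omega_z$ of level $L$ that meets $\Omega$, there is a function*
$$
v_z=\sum_{|\alpha|\le p,\ \xi\in\Xi_p}c_{\alpha\xi}\frac{x^\alpha e^{\mathrm i\xi\cdot x}}{1+|\xi|},\qquad|c_{\alpha\xi}|\lesssim e^{Cp^2},
$$
*with $v_z=0$ if $\omega_z\not\subset\Omega$, such that*
$$
\|\nabla(u-v_z)\|_{L^2(\omega_z)}+\eta^{-1}\|u-v_z\|_{L^2(\omega_z)}\lesssim R\big(\eta^\gamma+\eta^{-C}e^{-cp^\beta}\big). \tag{4.1}
$$

*Proof.* If $\omega_z\not\subset\Omega$, choose $x_z\in\omega_z\cap\partial\Omega$. By Lemma 4.1(iii), $|Q|\lesssim\eta$, and (4.1) follows from (3.1).

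Let $\omega_z\subset\Omega$, and choose any $x_z\in\omega_z$. Denote by $y$ the long coordinates. Let $u^\flat(y)$ be the mean of $u$ over the short coordinates $|t_i|<r_i$. If no index is short, then $u^\flat=u$. Otherwise $|Q|\lesssim\eta$, and the Poincaré inequality and (3.1) give
$$
\|\nabla(u-u^\flat)\|_{L^2(Q)}+\eta^{-1}\|u-u^\flat\|_{L^2(Q)}\lesssim\|\nabla u\|_{L^2(Q)}\lesssim R\eta^\gamma.
$$
If no index is long, take $v_z=u^\flat$.

In the remaining case put $M=\lfloor p/(8nC_*)\rfloor$ and $K=C_*M$. We may assume $M\ge1$, since for bounded $p$ the choice $v_z=0$ satisfies (4.1). Let
$$
w(y)=u^\flat(y)\prod_{i\text{ long}}\chi(t_i/r_i).
$$
Then $w=u^\flat$ in $Q$ and $\|w\|_{H^1}\lesssim\eta^{-C}$.

For each long $i$, Theorem 3.2 applies with $e=e_i$, $t=t_i$, $r=r_i$ and the cylinder generated by $3Q$. Let $P_i$ be the corresponding projection. The function $w$ arises from $\chi(t_i/r_i)u$ by averaging and multiplying in the other variables, and these operations commute with $P_i$. Therefore
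$$
\Big\|w-\prod_{i\text{ long}}P_i\,w\Big\|_{H^1}\le\sum_{i\text{ long}}\|(I-P_i)w\|_{H^1}\lesssim\Theta^{1/2}\eta^{-C}e^{-cp^\beta}.
$$
The spectrum of $\prod P_iw$ lies in boxes with half-sides $K/r_i$, centered at the points $\sum_{i\text{ long}}(k_i\cdot We_i)e_i$ with $|k_i|\le K$. These points belong to $\Xi_p$, so Lemma 4.2 provides $v_z$. The coefficient bound holds because $\eta\ge\sigma^p$, and rewriting the polynomials in $x$ costs a factor $C^p$. ∎

## 5. Error estimates for the PW-FEM

We count as one operation a real arithmetic operation, a comparison, a square root, an exponential, or an evaluation of $A_D$ or $F_D$. The main result is the following.

**Theorem 5.1.** *Assume (2.1) and (2.2). For every real $m\times n$ matrix $W$ and every $p\ge1$,*
$$
\|u-u_p\|_E\lesssim\Theta\,d_c^{-n/2}e^{-cp^\beta},\qquad\dim V_p\lesssim p^{n(m+2)}. \tag{5.1}
$$
*Moreover, for $0<\delta<1/2$ and a suitable $p$, the coefficients of a function $\tilde u\in V_p$ with $\|u-\tilde u\|_E\le\delta$ can be computed in at most*
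$$
C\Big(\log\frac{\Theta}{d_c\,\delta}\Big)^C
$$
*operations. All constants are independent of $W$.*

**Remark 5.1.** (a) For an analytic periodic coefficient in a polygon, $N$ unknowns give the error $C\exp(-cN^{1/8})$. This holds for every $\epsilon>0$ and every orientation of the period lattice.

(b) The periodic test problem and the first channel problem of [8, Section 6] satisfy the hypotheses with $\beta=1$. The latter also satisfies (C). In general, (2.2) is stronger than the $C^1$ assumption of [8].

*Proof. Part 1. Error estimate.* Let $L=\lfloor c'p^\beta\rfloor$. Choose $c'\le1$ so small that the term $\eta^{-C}e^{-cp^\beta}$ in (4.1) is at most $e^{-cp^\beta/2}$. Put
$$
v=\sum_{z\in Z_L}\varphi_zv_z.
$$
Since $\mathcal N_L\subset\mathcal N_p$, each $\varphi_z$ of level $L$ is a combination of functions of level $p$ with coefficients in $(0,1]$. Their patches lie in $\omega_z$. Hence $v\in V_p$.

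In $\Omega$ we have $u-v=\sum_z\varphi_z(u-v_z)$, where the sum runs over the $O(p^n)$ patches that meet $\Omega$. By Lemma 4.3 and $|\nabla\varphi_z|\lesssim\eta^{-1}$,
$$
\|\nabla(u-v)\|_{L^2(\Omega)}\lesssim p^nR\big(\sigma^{\gamma L}+e^{-cp^\beta/2}\big)\lesssim Re^{-c''p^\beta}. \tag{5.2}
$$
Since $u_p$ is the best approximation in the energy norm, (5.1) follows.

*Part 2. Operation count.* Take $p=\lceil C\log^{1/\beta}(\Theta/(d_c\delta))\rceil$ with $C$ large. Replace $A_D,F_D$ by their trigonometric interpolants on $(2p+1)^m$ points. This changes them uniformly by $O(e^{-bp^\beta})$, and changes $u$ by the same order in the energy norm. Aliasing does not increase $|k|$, so (2.2) persists with $\lambda/2$ in place of $\lambda$. We may thus assume that the data are trigonometric polynomials.

Divide each generator in (2.4) by $1+|\xi|$, and call the resulting functions $g_i$. Let $S$ and $\mathbf f$ be their stiffness matrix and load vector. The $g_i$ may be linearly dependent, so we regularize, as is usual for frames [1]. We solve
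$$
(S+e^{-p^3}I)\,\mathbf c=\mathbf f,\qquad\tilde u=\sum_i\mathbf c_ig_i. \tag{5.3}
$$
The vector $\mathbf c$ minimizes $\|u-\sum\mathbf c_ig_i\|_E^2+e^{-p^3}|\mathbf c|^2$. The function $v$ of Part 1 has coefficients $O(e^{Cp^2})$. Hence $\tilde u$ also satisfies the error bound in (5.1). Gaussian elimination takes $O(p^C)$ operations.

It remains to assemble (5.3). The $O(p^n)$ mesh cells can be enumerated in polynomial time. Each has at most $2J$ facets and splits into $O(1)$ simplices. On a simplex $T$ with barycentric coordinates $y$, each integrand is a sum of $O(p^C)$ terms $y^\alpha e^{\mathrm it\cdot y}$. Here $t\in\mathbb R^{n+1}$, $|\alpha|\lesssim p$, and the coefficients are $O(\Theta e^{Cp})$. Differentiating the Hermite–Genocchi formula gives
$$
\int_Ty^\alpha e^{\mathrm it\cdot y}\,dx=n!\,|T|\,\alpha!\,\exp[\mathrm it_0,\dots,\mathrm it_n],
$$
where the last factor is a divided difference of the exponential, with the node $\mathrm it_j$ repeated $\alpha_j+1$ times.

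Sort the nodes and fill in Newton's table. If the nodes of an entry lie within distance $1$, evaluate it by its Taylor series about one node. The $j$th term is at most $1/j!$. Otherwise use the recursion, whose denominator then exceeds $1$ in modulus. Errors at most double in each of the $O(p)$ columns. So absolute accuracy $e^{-p^4}$ costs $O(p^C)$ operations, however large $t$ is.

Finally, the inverse matrix in (5.3) has norm at most $e^{p^3}$, and $\log\Theta\lesssim p$. The integration errors therefore change $\tilde u$ by $O(e^{Cp^3-p^4})$ in the energy norm. ∎

## 6. Further applications

### 6.1. Application to discontinuous periodic coefficients

For rational normals, no smoothness of the unit cell is needed to obtain a semidiscrete result. The whole solution, layers included, is then described by $O(p^{2n})$ functions on a fixed number of period cells.

**Theorem 6.1.** *Suppose that each $\nu_j$ is proportional to an integer vector. In place of (2.1) and (2.2), let $\mathbf a=\kappa_DA_D(x/\epsilon)$ and $f=F_D(x/\epsilon)$ in $D$, with $0<\epsilon\le1$ and $1\le\kappa_D\le\Theta$. Here $A_D,F_D$ are measurable and $\mathbb Z^n$-periodic, $\lambda I\le A_D\le\Lambda I$, and $|F_D|\le\Lambda$. Then there are an integer $n_0$, depending only on the normals, and $n_0\mathbb Z^n$-periodic functions $w_{z\alpha}\in H^1_{\rm loc}(\mathbb R^n)$ such that*
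$$
\Big\|u-\sum_{z\in Z_p}\sum_{|\alpha|\le p}\varphi_z(x)\,x^\alpha w_{z\alpha}(x/\epsilon)\Big\|_E\lesssim\Theta\,d_c^{-n/2}e^{-cp},
$$
*uniformly in $\epsilon$.*

*Proof.* Every frame vector has the form $e=l/|l|$ with $l\in\mathbb Z^n$. Let $n_0$ be a common multiple of the finitely many numbers $|l|^2$.

In the proof of Theorem 3.2 take $\beta=\mu=1$ and
$$
|\tau|_*=r\operatorname{dist}\Big(\tau,\frac{2\pi}{\epsilon|l|}\mathbb Z\Big),\qquad\mathcal T=\{|\tau|_*\le K\}.
$$
The symbol of $E$ is periodic and Lipschitz. So $E$ is an absolutely convergent sum of translations by multiples of $\epsilon|l|$, and it commutes with the data. Thus (3.3) holds, and the rest of that proof is unchanged.

In Lemma 4.2, $\Xi$ is now a rectangular lattice contained in $\frac{2\pi}{n_0\epsilon}\mathbb Z^n$. Write
$$
w(y)=(2\pi)^{-d}\int_{|\zeta_i|\le K/r_i}e^{\mathrm i\zeta\cdot y}w_\zeta(y)\,d\zeta,\qquad w_\zeta(y)=\sum_{\xi\in\Xi}(1_{Y_\xi}\hat w)(\xi+\zeta)\,e^{\mathrm i\xi\cdot y}.
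$$
Each $w_\zeta$ is $n_0\epsilon\mathbb Z^n$-periodic as a function of $x$. Its periods in $y$ are $O(1)$, so Parseval's identity gives
$$
\int\|w_\zeta\|_{H^1(Q)}^2\,d\zeta\lesssim(p/\eta)^2\|w\|_{H^1}^2.
$$
Taylor expansion of $e^{\mathrm i\zeta\cdot y}$ now yields the $H^1$ estimate of Lemma 4.2 without the factor $\#\Xi$. The approximant is a polynomial with periodic coefficients. The proofs of (4.1) and (5.2) then apply. ∎

### 6.2. Application to domains with curved boundaries

On a curved boundary the phases of the layers are nonlinear. The mesh must also be graded toward the points where these phases are stationary.

**Theorem 6.2.** *Let $\partial\Omega$ be real analytic. Suppose that $n=2$, or that the Gaussian curvature of $\partial\Omega$ vanishes nowhere. Let $\mathbf a=A(Wx)$ and $f=F(Wx)$ in $\Omega$, with $A,F$ as in (2.2). For every $p$ there is a subspace of $H_0^1(\Omega)$ of dimension $O(p^C)$ in which the Galerkin energy error is $O(e^{-cp})$, uniformly in $W$. The space depends only on $\Omega,W,p$ and the constants in (2.2). Each generator is the product of a cut-off function, a polynomial in local coordinates, and an exponential with an explicit phase.*

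We may assume that $p$ is large. We replace $A,F$ by their Fourier sums over $|k|\le p^{2/\beta}$, which changes $u$ by $O(e^{-p})$ in $H^1$. Put $\mathcal I=\{k\in\mathbb Z^m:|k|\le p^{2+2/\beta}\}$.

Cover $\partial\Omega$ by the inner halves of finitely many small charts. In each chart, after a rigid motion, $\Omega=\{x_n>g(x')\}$. With $y=x'$ and $t=x_n-g(x')$,
$$
k\cdot Wx=\Phi_k(y)+(k\cdot We_n)\,t,
$$
where $\Phi_k$ is analytic in $y$ and linear in $k$.

**Lemma 6.3.** *There is a nonempty set $Y\subset\partial\Omega$ of at most $p^C$ points with the following property. If $x_0\in\partial\Omega$ has coordinate $y_0$ and $k\in\mathcal I$, then*
$$
|\nabla\Phi_k(y)|\lesssim|\nabla\Phi_k(y_0)|\qquad\text{for complex }y\text{ with }|y-y_0|\le c\operatorname{dist}(x_0,Y).
$$

*Proof.* Let $h$ be holomorphic near the closed real chart and bi-Lipschitz on it. Given a complex vector $\zeta$, let $y_*$ minimize $|h-\zeta|$ on that chart. Then
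$$
|y_0-y_*|\lesssim|h(y_0)-h(y_*)|\le2|h(y_0)-\zeta|.
$$
Hence $|h(y)-\zeta|\lesssim|h(y_0)-\zeta|$ for complex $|y-y_0|\le c|y_0-y_*|$.

Now $\nabla\Phi_k=\xi'+\xi_n\nabla g$, where $\xi=W^Tk$. The case $\xi_n=0$ is trivial. If the curvature does not vanish, take $h=\nabla g$. If $n=2$, then $g'$ is nonconstant, so on a small chart $g'=g'(0)\pm h^l$ with $h'\ne0$. Then $\Phi_k'$ is a multiple of a product of $l$ factors $h-\zeta_j$. Let $Y$ consist of the boundary points over all the resulting $y_*$, together with one arbitrary boundary point. ∎

We say that a function has *bandwidth* $K$ if its spectrum in $y$ lies in $\{|\tau|\le K\}$.

**Lemma 6.4.** *Let $x_0\in\partial\Omega\setminus Y$, $r=p^{-9}\operatorname{dist}(x_0,Y)$ and $U=\{|y-y_0|<r,\ 0<t<r\}$. There is a function $v=\sum_{k\in\mathcal I}e^{\mathrm i\Phi_k(y)}g_k(y,t)$, vanishing at $t=0$, such that $\|\nabla(u-v)\|_{L^2(U)}\lesssim e^{-p}$. The $g_k$ are defined on $\mathbb R^{n-1}\times(0,r)$, have bandwidth $p^{12}/r$, and satisfy*
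$$
\|\partial_tg_k\|_{L^2}+\big(r^{-1}+|\nabla\Phi_k(y_0)|\big)\|g_k\|_{L^2}\le e^{p^2}. \tag{6.1}
$$

*Proof.* Rescale so that $y_0=0$ and $r=1$, keeping the Dirichlet integral of $u$ fixed. Put $U^\rho=\{|y|<\rho,\ 0<t<\rho\}$ and $S=\mathbb R^{n-1}\times(0,2)$. Smooth cut-offs are taken in the Gevrey class of order two. For transition width $d$ their derivatives are bounded by $(C/d)^{|\alpha|}\alpha!^2$.

*Part 1. Slowly varying factors.* Say that $h(y)$ has *scale* $B\ge1$ if $|\partial^\alpha h|\le B^{|\alpha|}$ for $|\alpha|\le p^2$. Fix a kernel whose Fourier transform is a cut-off supported in the unit ball and equal to $1$ near $0$. This kernel decays like $e^{-c|y|^{1/2}}$, and its moments of positive order vanish. Convolve $h$ with its dilate of bandwidth $p^3B$. By Taylor's formula the result $\tilde h$ satisfies
$$
|h-\tilde h|+B^{-1}|\nabla(h-\tilde h)|\le(C/p)^{p^2-1}\le e^{-p^2}. \tag{6.2}
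$$
If $h$ is supported in a fixed ball, the same bound holds in $L^2$.

We also use the following consequence of Faà di Bruno's formula. If $\theta$ is real and $|\partial^\alpha\theta|\le MB^{|\alpha|}$ for $1\le|\alpha|\le p^2$, then $e^{\mathrm i\theta}$ has scale $B(M+p^2)$.

Dropping constants, write $\Phi_k(y)=\tau_k\cdot y+\theta_k(y)$ with $\tau_k=\nabla\Phi_k(0)$. By Lemma 6.3 and Cauchy's estimates, $|\theta_k|\lesssim p^{-9}|\tau_k|$ for complex $|y|\le10$. Multiply $\theta_k$ by a fixed cut-off that equals $1$ for $|y|\le2$ and vanishes for $|y|\ge3$. The phases are now globally defined and still linear in $k$, and
$$
|\partial^\alpha\theta_k|\le p^{-9}|\tau_k|\,p^{5|\alpha|},\qquad1\le|\alpha|\le p^2+1. \tag{6.3}
$$
Thus $e^{\pm\mathrm i\theta_k}$ have approximants $h_\pm$ as in (6.2), of bandwidth $|\tau_k|/p+p^{10}$.

*Part 2. The Laplacian with one phase.* For $G\in L^2(S)^n$, let $TG\in H_0^1(S)$ solve $\Delta TG=\nabla\cdot G$. Then $\|\nabla TG\|\le\|G\|$. The operator $T$ is a Fourier multiplier in $y$, with symbol $T(\tau):L^2(0,2)^n\to H_0^1(0,2)$. For complex $\tau$ with $|\operatorname{Im}\tau|<|\operatorname{Re}\tau|/2$ we have $\operatorname{Re}(\tau\cdot\tau)\gtrsim|\tau|^2$. By the Lax–Milgram lemma, $T(\tau)$ is holomorphic there and
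$$
|\tau|\,\|T(\tau)\|+\|\partial_tT(\tau)\|\lesssim1, \tag{6.4}
$$
where the operator norms are from $L^2$ to $L^2$.

Let $G$ have bandwidth $K\in[p^{11},p^{12}]$. We claim that there is $w$ of bandwidth $(1+22/p)K$, vanishing at $t=0$, such that
$$
\begin{aligned}
\|\nabla(T(e^{\mathrm i\Phi_k}G)-e^{\mathrm i\Phi_k}w)\|&\le p^Ce^{-p^2}\|G\|,\\
\|\partial_tw\|+(1+|\tau_k|)\|w\|&\le p^C\|G\|.
\end{aligned} \tag{6.5}
$$
If $|\tau_k|\le10K$, take $w=h_-e^{-\mathrm i\tau_k\cdot y}\,T(e^{\mathrm i\tau_k\cdot y}h_+G)$ and use (6.2).

Let $|\tau_k|>10K$. The function $e^{\mathrm i\tau_k\cdot y}h_+G$ has spectrum in $|\tau-\tau_k|\le|\tau_k|/4$. Multiply $T(\tau)$ by a cut-off that equals $1$ on this ball and is supported in its double. This changes $\nabla T(e^{\mathrm i\Phi_k}G)$ by at most $e^{-p^2}\|G\|$. By (6.4) and Cauchy's estimates, the kernel $\mathcal K$ of the new multiplier satisfies
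$$
|\tau_k|\,\|\mathcal K(z)\|+\|\partial_t\mathcal K(z)\|\lesssim|\tau_k|^{n-1}e^{-c(|\tau_k||z|)^{1/2}}.
$$
Since $\|\nabla_y(e^{\mathrm i\Phi_k}G)\|\lesssim|\tau_k|\|G\|$, we may discard $|z|>p^5/|\tau_k|$ with an $H^1$ error of at most $e^{-p^2}\|G\|$. What remains is
$$
e^{\mathrm i\Phi_k(y)}\int_{|z|\le p^5/|\tau_k|}\mathcal K(z)\,e^{-\mathrm i\tau_k\cdot z}\,e^{\mathrm i(\theta_k(y-z)-\theta_k(y))}\,G(y-z)\,dz.
$$
By (6.3), the last exponential has scale $2p^7$ in $y$. Replace it by its approximant (6.2), and let $w$ be the resulting integral. Then $w$ has bandwidth $K+2p^{10}$. A $y$-derivative of the error costs at most a factor $p^C|\tau_k|$, and the kernel bound compensates for $|\tau_k|$. This proves (6.5).

*Part 3. Iteration.* We use a localized form of the fixed point scheme of [25]. In the coordinates $(y,t)$ the coefficient is
$$
\tilde{\mathbf a}=\sum_le^{\mathrm i\Phi_l(y)}\mathcal J(y)A_l(t)\mathcal J(y)^T,
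$$
where the Jacobian matrix $\mathcal J$ is analytic and $\sum_l\|A_l\|_{L^\infty}\le\Lambda$. Choose $c_1>0$ so that $\mathbf m=I-c_1\tilde{\mathbf a}$ has norm at most a constant $\vartheta<1$. In $U^2$,
$$
\Delta u=\nabla\cdot(\mathbf m\nabla u+\mathbf F),\qquad\mathbf F=-c_1e_n\int_0^tf\,dt'.
$$
Choose $j_0=O(p)$ with $\vartheta^{j_0}\le e^{-p}$, and put $\rho_j=2-j/j_0$. We construct sums $v_j=\sum_ke^{\mathrm i\Phi_k}g_k$, starting with $v_0=0$ and bandwidth $p^{11}$.

Let $\zeta$ be the product of $1_{\{t<\rho_j\}}$ and a cut-off in $y$, chosen so that $\zeta$ vanishes outside $U^{\rho_j}$ and equals $1$ on $U^{\rho_j-1/(3j_0)}$. Define $h_j=u-T(\zeta(\mathbf m\nabla u+\mathbf F))$. Then
$$
u=T\big(\zeta\mathbf m\nabla(u-v_j)\big)+T\big(\zeta(\mathbf m\nabla v_j+\mathbf F)\big)+h_j. \tag{6.6}
$$
The gradient of the first term has norm at most $\vartheta\|\nabla(u-v_j)\|_{L^2(U^{\rho_j})}$.

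In the second term, expand the products. Apart from the phases and the amplitudes of $v_j$, the factors depending on $y$ are products of $\zeta$, entries of $\mathcal J$, and $\nabla\Phi_k/(1+|\tau_k|)$. These products are bounded multiples of functions of scale $p^6$. Replace them by their approximants (6.2), of bandwidth $p^9$, and apply (6.5) to each phase.

The function $h_j$ is harmonic in $U^{\rho_j-1/(3j_0)}$, vanishes at $t=0$, and has energy $O(1)$. Multiply it by a cut-off that equals $1$ on $U^{\rho_{j+1}}$ and vanishes outside $U^{\rho_j-2/(3j_0)}$. By odd reflection and the interior estimates for harmonic functions, the product and its $t$-derivative are $p^C$ times functions of scale $p^6$. So (6.2) approximates the product by an amplitude for $k=0$.

Let $v_{j+1}$ be the sum of these approximations to the last two terms of (6.6). In each step, $|k|$ grows by at most $p^{2/\beta}$, the bandwidth by a factor $1+C/p$, and the bound for the sum of the norms in (6.1) by a factor $p^C$. Through $j_0$ steps the indices therefore stay in $\mathcal I$, the bandwidth stays below $p^{12}$, and the norms stay below $p^{Cp}$. Moreover,
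$$
\|\nabla(u-v_{j+1})\|_{L^2(U^{\rho_{j+1}})}\le\vartheta\|\nabla(u-v_j)\|_{L^2(U^{\rho_j})}+p^{Cp}e^{-p^2}.
$$
Thus $v=v_{j_0}$ has the required properties. ∎

*Proof of Theorem 6.2.* Estimate (3.1) remains valid. Theorem 3.2 holds, with the same proof, for any $e$ whenever $G_{4r}\subset\Omega$. We use it with $M=\lceil p^{2/\beta}\rceil$. Let $\eta=e^{-c'p}$ and $d(x)=\operatorname{dist}(x,\partial\Omega)$. We cover the set $\{x\in\Omega:d\ge\eta\}$ by two kinds of patches.

The points with $d(x)\ge cp^{-9}\operatorname{dist}(x,Y)$ are covered by cubes whose side is a small multiple of their distance to $\partial\Omega$. Only $p^C$ cubes are needed, since each of the $O(p)$ relevant dyadic shells around a point of $Y$ requires $O(p^{9n})$. On each cube, apply the proof of Lemma 4.3 with all indices long and with degree $p^C$. It approximates $u$ by polynomials times plane waves, with $H^1$ error $O(\eta^{-C}e^{-p})$.

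By the same count, the other points are covered by the inner halves of $p^C$ sets $U$ as in Lemma 6.4. In each such set use $O(p)$ overlapping slabs
$$
|y-y_0|<r,\qquad|t-t_0|<r_0=ct_0,\qquad\eta\le t_0\le r/2.
$$
On a slab, apply Theorem 3.2 with $e=e_n$ and $\chi=\chi((t-t_0)/r_0)$. The projection $P$ acts only in $t$ and is a contraction in $H^1$. With $v$ from Lemma 6.4, the function $\chi u$ is therefore within $O(\eta^{-C}e^{-p})$ in $H^1$ of
$$
P(\chi v)=\sum_{k\in\mathcal I}e^{\mathrm i\Phi_k(y)}P(\chi g_k).
$$
Apply Lemma 4.2 to each $P(\chi g_k)$, with a sufficiently large degree $p^C$. Its $L^2$ estimate and (6.1) control the terms in which a derivative falls on $e^{\mathrm i\Phi_k}$. So on the slab, $u$ is approximated to $O(\eta^{-C}e^{-p})$ by the functions
$$
y^\alpha t^j\exp\big(\mathrm i\Phi_k(y)+\mathrm i(l\cdot We_n)t\big),\qquad|\alpha|+j,\ |k|,\ |l|\le p^C.
$$

Finally, take Lipschitz cut-offs subordinate to these patches, with gradients $O(\eta^{-C})$, whose sum is $\zeta=\min\{1,(d/\eta-1)_+\}$. By (3.1), $\|\nabla(u-\zeta u)\|_{L^2}\lesssim\eta^\gamma$. Gluing the local approximants gives the total error $O(\eta^\gamma+p^C\eta^{-C}e^{-p})$. This is $O(e^{-cp})$ if $c'$ is small. ∎

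## 7. Conclusions

For piecewise analytic or Gevrey coefficients with known periodic or quasi-periodic structure, the Dirichlet problem in a polyhedron can be solved to energy accuracy $\delta$ with work polynomial in $\log(1/\delta)$. The bound is independent of the small scales. It includes boundary layers, corners and narrow channels, and it needs no fine mesh, cell problem or information outside the domain.

Several questions remain. The exponent $n(m+2)$ is not claimed to be optimal. The linear systems require high precision, and we have not tested the method numerically. Theorems 6.1 and 6.2 are approximation results: we have not bounded the cost of discretizing the periodic functions in the first, or of evaluating the oscillatory integrals in the second. Discontinuous unit cells combined with irrational or curved boundaries are not covered.

## References

[1] B. Adcock and D. Huybrechs, *Frames and numerical approximation*, SIAM Rev., 61 (2019).

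[2] G. Allaire and M. Amar, *Boundary layer tails in periodic homogenization*, ESAIM Control Optim. Calc. Var., 4 (1999).

[3] S. Armstrong, T. Kuusi, J.-C. Mourrat, and C. Prange, *Quantitative analysis of boundary layers in periodic homogenization*, Arch. Ration. Mech. Anal., 226 (2017).

[4] S. Armstrong, T. Kuusi, and C. Smart, *Large-scale analyticity and unique continuation for periodic elliptic equations*, Comm. Pure Appl. Math., 76 (2023).

[5] I. Babuška and R. Lipton, *Optimal local approximation spaces for generalized finite element methods with application to multiscale problems*, Multiscale Model. Simul., 9 (2011).

[6] L. Banjai, J. M. Melenk, and C. Schwab, *hp-FEM for reaction-diffusion equations II. Robust exponential convergence for multiple length scales in corner domains*, arXiv:2004.10517.

[7] J. M. Combes and L. Thomas, *Asymptotic behaviour of eigenfunctions for multiparticle Schrödinger operators*, Comm. Math. Phys., 34 (1973).

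[8] W. Deng and H. Wu, *A combined finite element and multiscale finite element method for the multiscale elliptic problems*, arXiv:1211.3614.

[9] Y. Efendiev, T. Y. Hou, and X. H. Wu, *Convergence of a nonconforming multiscale finite element method*, SIAM J. Numer. Anal., 37 (2000).

[10] D. Gérard-Varet and N. Masmoudi, *Homogenization in polygonal domains*, J. Eur. Math. Soc., 13 (2011).

[11] D. Gérard-Varet and N. Masmoudi, *Homogenization and boundary layers*, Acta Math., 209 (2012).

[12] M. Giaquinta, *Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems*, Princeton University Press, 1983.

[13] C. Gross and M. Iwen, *Sparse spectral methods for solving high-dimensional and multiscale elliptic PDEs*, arXiv:2302.00752.

[14] M. Hauck, C. Ma, and D. Peterseim, *Local approximation of A-harmonic functions and the super-localization conjecture*, arXiv:2610.25230.

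[15] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.

[16] T. Y. Hou and X. H. Wu, *A multiscale finite element method for elliptic problems in composite materials and porous media*, J. Comput. Phys., 134 (1997).

[17] V. Kamotski, K. Matthies, and V. P. Smyshlyaev, *Exponential homogenization of linear second order elliptic PDEs with periodic coefficients*, SIAM J. Math. Anal., 38 (2007).

[18] V. Kazeev, I. Oseledets, M. Rakhuba, and C. Schwab, *Quantized tensor FEM for multiscale problems: diffusion problems in two and three dimensions*, arXiv:2006.01455.

[19] A. Målqvist and D. Peterseim, *Localization of elliptic multiscale problems*, Math. Comp., 83 (2014).

[20] A.-M. Matache, I. Babuška, and C. Schwab, *Generalized p-FEM in homogenization*, Numer. Math., 86 (2000).

[21] A.-M. Matache and C. Schwab, *Two-scale FEM for homogenization problems*, ESAIM Math. Model. Numer. Anal., 36 (2002).

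[22] J. M. Melenk and I. Babuška, *The partition of unity finite element method: basic theory and applications*, Comput. Methods Appl. Mech. Engrg., 139 (1996).

[23] N. G. Meyers, *An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations*, Ann. Scuola Norm. Sup. Pisa, 17 (1963).

[24] C. B. Morrey and L. Nirenberg, *On the analyticity of the solutions of linear elliptic systems of partial differential equations*, Comm. Pure Appl. Math., 10 (1957).

[25] H. Moulinec and P. Suquet, *A numerical method for computing the overall response of nonlinear composites with complex microstructure*, Comput. Methods Appl. Mech. Engrg., 157 (1998).

[26] J. Nečas, *Sur une méthode pour résoudre les équations aux dérivées partielles du type elliptique, voisine de la variationnelle*, Ann. Scuola Norm. Sup. Pisa, 16 (1962).

[27] W. Niu, Y. Xu, and J. Zhuge, *Optimal convergence rates in multiscale elliptic homogenization*, arXiv:2509.09410.

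[28] C. Prange, *Asymptotic analysis of boundary layer correctors in periodic homogenization*, SIAM J. Math. Anal., 45 (2013).

[29] H. Zhang, H. Liu, X. Ji, and H. Xie, *A tensor neural network method for high-order homogenization of locally periodic elliptic problems*, arXiv:2608.29176.
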